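\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\cSet}{\mathsf{cSet}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\bd}{\partial}
\newcommand{\wBox}{\widetilde{\Box}}
\newcommand{\Boxmin}{\Box_\varnothing}
\newcommand{\cmin}{\cSet_\varnothing}

\begin{document}

\title{Cubical models of higher categories over all ordered cube categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cube categories over which the marked triangulation functor exists, and prove that over every one of them it is a Quillen equivalence with each of the model structures for ($n$-trivial, saturated) complicial sets. There are infinitely many such cube categories, including ones with diagonals; the result was known for four. We also show that the right adjoint of triangulation preserves and reflects all weak equivalences, so that in those four cases the unit and counit are weak equivalences at every object. Finally, for $n\geq 2$ we classify the cube categories with diagonals which carry a model of $(\infty,n)$-categories extending the comical one, and show that symmetries and reversals rule out such a model.
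\end{abstract}

\maketitle

\section*{Introduction}

Comical sets were introduced in \cite{CKM} as a cubical model of $(\infty,n)$-categories, $0\leq n\leq\infty$, together with a marked triangulation functor $T$ comparing them with the complicial sets of \cite{Ver,OR}. After adjusting the definition, Doherty, Kapulkin and Maehara \cite{DKM} proved that $T$ is a Quillen equivalence over the cube categories $\Box_0$, $\Box_1$, $\Box_{01}$ having one or both kinds of connection. Doherty \cite{Doh22} then proved this over the minimal cube category $\Boxmin$.

Many other cube categories are in use \cite{BM}. For $(\infty,1)$-categories, the model of \cite{DKLS} has been extended to the category of all monotone maps of cubes by Hackney and Rovelli \cite{HR}, and to cube categories with symmetries and connections by Doherty \cite{Doh24}. When $n\geq 2$, however, a square contains a directed $2$-cell, whose direction the operators on cubes must respect. To our knowledge, the four categories above are the only ones for which the comparison has been made in that range. (Campion's density theorem \cite{Cam} concerns presheaves of spaces on the category of all functors between Gray cubes, a setting different from ours.)

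We treat every cube category for which the question makes sense. For $u\leq w$ in $[1]^k$, the \emph{descending path} from $u$ to $w$ is the edge path which changes coordinates in decreasing order of index. A monotone map of cubes is \emph{ordered} if it sends the vertices of each descending path into the descending path between the images of its endpoints, and a cube category is ordered if all of its maps are. Our main result is as follows.

\begin{theorem*}[cf.\ Proposition \ref{ordered-char}, Theorem \ref{main}, Corollary \ref{unit-counit}]
Marked triangulation extends to a cube category $\Box_B$ if and only if $\Box_B$ is ordered. In that case, for each ($n$-trivial, saturated) complicial model structure on $\sSet^+$, there is a model structure on the category $\cSet_B^+$ of marked cubical sets for which
\[ T:\cSet^+_B\rightleftarrows\sSet^+:U \]
is a Quillen equivalence and $U$ preserves and reflects all weak equivalences. Over $\Boxmin$, $\Box_0$, $\Box_1$ and $\Box_{01}$ this is the comical model structure, and the maps $X\to UTX$ and $TUY\to Y$ are weak equivalences for all $X$ and $Y$.
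\end{theorem*}

Any set of monotone Boolean functions, with or without the diagonal $[1]\to[1]^2$, generates an ordered cube category. If $\Box_B$ contains a connection, the fibrant objects are exactly those whose underlying minimal marked cubical set is an ($n$-trivial, saturated) comical set.

One may ask whether other cube categories give models by some means other than triangulation. For $n\geq2$ we show that symmetries and reversals make this impossible, and that a cube category with diagonals carries a model if and only if it is ordered up to exchanging $0$ and $1$ (Theorem \ref{converse}). This settles the question for all cube categories generated by some of the usual operators. We do not settle it for the remaining cube categories, which have no diagonals, symmetries or reversals and admit no triangulation. We do show that the comparison with minimal cubical sets through the forgetful functor can fail there, even for a category which has both connections and acts on the strict Gray cubes (Proposition \ref{example}).

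The proof takes the theorem of \cite{Doh22} for $\Boxmin$ as an input. Its main step uses the homotopy given by a connection in the last coordinate, an idea taken from the standard decomposition cubes of \cite{Doh24}. We apply it after triangulating, where markings can be controlled and diagonals cause no difficulty. We also use a largest cube category, in which simplices are retracts of cubes; in the unmarked setting this device appears in \cite{Sat,SW,HR}.

\subsection*{Organization of the paper}

Section \ref{sec:background} collects what we need about complicial sets, and introduces ordered cube categories and marked cubical sets over them. Section \ref{sec:equivalence} contains the proof of the main theorem: we first compute the triangulation of a representable after restriction to a smaller cube category, then deduce the statement about the counit, and finally construct the model structures. Section \ref{sec:other} deals with cube categories which are not ordered.

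\section{Background}\label{sec:background}

\subsection{Model categories}

An object of $\sSet^+$ is a simplicial set with a set of \emph{marked} simplices of positive dimension, containing the degenerate ones. A map is \emph{entire} if it is invertible on underlying simplicial sets. The functor $\tau_n$ marks all simplices of dimension above $n$, and $\tau_\infty=\id$. An $r$-simplex is \emph{$p$-complicial} if each of its faces containing the vertices $\{p-1,p,p+1\}\cap[r]$ is marked.

The \emph{complicial model structure} \cite{Ver} is combinatorial, and its cofibrations are the monomorphisms. Its fibrant objects are defined by lifting against two families of trivial cofibrations:
\begin{itemize}
\item the \emph{complicial horn inclusions}, which fill a $p$-horn having the required markings to a $p$-complicial simplex;
\item the \emph{marking extensions}, which mark the face $d_px$ of a $p$-complicial simplex $x$ of dimension at least $2$, provided that those of $d_{p-1}x$, $d_{p+1}x$ which exist are marked.
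\end{itemize}
The saturated and $n$-trivial variants are left Bousfield localizations of it; we write $n=\infty$ when no triviality is imposed. Until Section \ref{sec:QE}, proofs take place in the unlocalized model structure, so the weak equivalences obtained are weak equivalences in every variant.

We use three known properties; see \cite[\S6]{Ver}, \cite[\S1.2]{DKM} and \cite{ORV}. The model structure is invariant under taking opposites. It is cartesian, and hence simplicial, with a simplicial set $K$ acting by product with $\tau_0K$. Lastly, the Gray product $-\otimes\Delta^1$ preserves trivial cofibrations. Here $Y\otimes\Delta^1$ has underlying simplicial set $Y\times\Delta^1$, and an $r$-simplex $(y,t)$ is marked when $y$ is marked and either $d_ry$ is marked or $t_{r-1}=t_r$.

\begin{definition}
A simplex of $Y\in\sSet^+$ is \emph{weakly marked} if every map from $Y$ to a fibrant object sends it to a marked simplex.
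\end{definition}

Weakly marked simplices are preserved by all maps, and are closed under the rule expressed by the marking extensions.

\begin{lemma}\label{weakly-marked}\leavevmode
\begin{enumerate}
\item An entire map which only marks weakly marked simplices is a trivial cofibration.
\item If $f$ is a weak equivalence and $f(y)$ is marked, then $y$ is weakly marked.
\item If $e$ is entire and $ge$ is a weak equivalence, then so are $e$ and $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map in (1) is a cofibration and an epimorphism, and every map to a fibrant object extends along it. It therefore lifts against all fibrations between fibrant objects, so it is trivial by \cite[Lem.~7.14]{JT}.

For (2), any map $g$ from the domain of $f$ to a fibrant object is homotopic to a composite $hf$. Thus $g(y)$, as a map out of $\Delta^r$, is homotopic to one which extends along the cofibration $\Delta^r\to\tau_{r-1}\Delta^r$. By the homotopy extension property, $g(y)$ extends as well. Item (3) follows from the other two.
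\end{proof}

A Reedy category is \emph{elegant} if every element of every presheaf on it is a degeneracy of a non-degenerate element in a unique way. In that case all simplicial presheaves on it are Reedy cofibrant \cite{BR}. A \emph{resolution} of a presheaf $S$ is an augmented simplicial presheaf $X_\bullet\to S$ such that each $X_\bullet(a)\to S(a)$ is a weak homotopy equivalence to a discrete simplicial set. We write $\|-\|$ for geometric realization in $\sSet^+$. It preserves levelwise weak equivalences, since all bisimplicial sets, and hence all simplicial objects of $\sSet^+$, are Reedy cofibrant.

\begin{lemma}\label{resolution}
Let $S$ be a presheaf on an elegant Reedy category, and let $F$ be a functor from presheaves over $S$ to $\sSet^+$ which preserves colimits and monomorphisms. For any resolution $X_\bullet\to S$, the map $\|FX_\bullet\|\to FS$ is a weak equivalence.
\end{lemma}

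\begin{proof}
Presheaves over $S$ are presheaves on its category of elements, which is again an elegant Reedy category. The functor $\|F-\|$ on simplicial presheaves preserves colimits. It sends the generating Reedy (trivial) cofibration determined by a boundary inclusion $\bd a\to a$ and a generating (trivial) cofibration $K\to K'$ of simplicial sets to the pushout product of $F\bd a\to Fa$ and $\tau_0K\to\tau_0K'$. Thus it is left Quillen. As all objects are cofibrant, it preserves the weak equivalence $X_\bullet\to S$.
\end{proof}

\subsection{Ordered cube categories}

A \emph{cube category} is a subcategory $\Box_B$ of the category of sets, with objects $[1]^k=\{0,1\}^k$ for $k\geq0$, which is closed under products of maps and contains the faces $\bd_{j,\varepsilon}$ (inserting $\varepsilon$ in position $j$) and the degeneracies $\sigma_j$ (deleting coordinate $j$). The smallest is $\Boxmin$. The \emph{connections} are $\max,\min\colon[1]^2\to[1]$. We write $\Box_\delta$ for the cube category generated by the diagonal $\delta\colon[1]\to[1]^2$. Its maps are those whose coordinates are constants or variables, with the variables occurring in weakly increasing order.

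An $r$-simplex of $(\Delta^1)^k$ is a chain $x=(v_0\leq\dots\leq v_r)$ in $[1]^k$. Its \emph{blocks} are the sets $R_1,\dots,R_r$, where $R_p$ consists of the coordinates in which $v_{p-1}$ and $v_p$ differ. A \emph{transversal} of $x$ is a sequence $j_1<\dots<j_r$ with $j_p\in R_p$. Following \cite{CKM}, we let $T\Box^k$ be $(\Delta^1)^k$ with exactly those simplices marked which have no transversal. Distinguishing transversals according to whether they use $k$ shows that $T\Box^k=T\Box^{k-1}\otimes\Delta^1$. We write $\iota_k$ for the $k$-simplex with blocks $\{1\},\dots,\{k\}$.

Write $R>R'$ if every element of $R$ exceeds every element of $R'$. A $2$-simplex is marked precisely when $R_1>R_2$, that is, when $v_1$ lies on the descending path from $v_0$ to $v_2$. The definition in the introduction therefore reads as follows.

\begin{definition}
A map $[1]^m\to[1]^k$ is \emph{ordered} if it is monotone and preserves marked $2$-simplices. A cube category is \emph{ordered} if all of its maps are.
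\end{definition}

\begin{proposition}\label{ordered-char}
An ordered map $\phi$ preserves marked simplices of all dimensions. Consequently, for any $2\leq n\leq\infty$, the functor $[1]^k\mapsto\tau_nT\Box^k$ extends from $\Boxmin$ to $\Box_B$ if and only if $\Box_B$ is ordered.
\end{proposition}

\begin{proof}
Let $x=(v_0\leq\dots\leq v_r)$ have blocks $S_p$, and suppose that $\phi x$ has a transversal $j_1<\dots<j_r$. Walk from $v_{p-1}$ to $v_p$, changing coordinates in \emph{increasing} order, and let $l_p\in S_p$ be the step at which $\phi_{j_p}$ changes. For $p<r$, let $u$ be the vertex just before the step $l_p$, and $w$ the vertex just after the step $l_{p+1}$. The $2$-simplex $(u,v_p,w)$ has blocks
\[ \{l\in S_p: l\geq l_p\},\qquad\{l\in S_{p+1}:l\leq l_{p+1}\}. \]
Its image has the transversal $(j_p,j_{p+1})$, so it is itself unmarked, and hence $l_p<l_{p+1}$. Thus $x$ has a transversal.

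For the second claim, any extension must send $\phi$ to a map acting as $\phi$ on vertices, and hence to the nerve of $\phi$.
\end{proof}

\begin{examples}\label{examples}
A descending path in $[1]^k\times[1]^l$ moves first in the second factor and then in the first. So products of ordered maps are ordered, and there is a largest ordered cube category $\Box_\ord$. It contains the following maps.
\begin{enumerate}
\item All monotone maps $[1]\to[1]^k$, in particular $\delta$.
\item All monotone maps $[1]^m\to[1]$. Those with $m\leq d$ generate a cube category in which maps $[1]^m\to[1]$ are described by planar trees with at most $m$ leaves and finitely many kinds of node, so that their number is at most exponential in $m$. There are at least $2^{\binom{m}{\lfloor m/2\rfloor}}$ monotone functions of $m$ variables, so letting $d$ grow gives infinitely many ordered cube categories.
\item The map $x\rho_r$ for any simplex $x\colon[r]\to[1]^k$, where $\rho_r\colon[1]^r\to[r]$ sends a vertex to the position of its last $1$, or to $0$ if there is none. Indeed, if $\rho_r(v_0)<\dots<\rho_r(v_q)$, then $\rho_r(v_1),\dots,\rho_r(v_q)$ is a transversal. So $\rho_r$ sends marked simplices to degenerate ones, and defines a retraction $T\Box^r\to\Delta^r$ of $\iota_r$.
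\end{enumerate}
\end{examples}

\begin{lemma}\label{no-connection}
The only ordered cube categories containing no connection are $\Boxmin$ and $\Box_\delta$.
\end{lemma}

\begin{proof}
Let $f$ be a non-constant coordinate of a map in such a category. If a minimal element of $f^{-1}(1)$ had two non-zero entries, then $f$ would restrict to $\min$ on a $2$-face. So $f$ is the maximum of a set of variables. As it does not restrict to $\max$, it is a single variable. The variables occur in weakly increasing order, since otherwise faces and degeneracies would produce the transposition of $[1]^2$, which is not ordered. If some variable is repeated, they produce $\delta$.
\end{proof}

The next lemma is our tool for computing with markings.

\begin{lemma}\label{splitting}
Let $x$ be an $(r+1)$-simplex of $T\Box^k$ with $R_p>R_{p+1}$ for some $1\leq p\leq r$. Then $x$ is $p$-complicial. The transversals of $d_{p-1}x$ are those of $d_px$ with $j_p\in R_{p+1}$, and the transversals of $d_{p+1}x$ are those of $d_px$ with $j_p\in R_p$. In particular, if $d_px$ is marked then so are $d_{p-1}x$ and $d_{p+1}x$.
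\end{lemma}

\begin{proof}
A face containing the vertices $p-1,p,p+1$ has $R_p,R_{p+1}$ as consecutive blocks, so it has no transversal. The face $d_px$ merges these two blocks. The face $d_{p-1}x$ merges $R_p$ with $R_{p-1}$, or discards it if $p=1$. In a transversal of $d_{p-1}x$ we have $j_p\in R_{p+1}$, so $j_{p-1}$ cannot lie in $R_p$. This gives the description for $d_{p-1}x$, and the other is symmetric.
\end{proof}

\subsection{Marked cubical sets}

Let $\Box_B$ be ordered. A map $\phi\colon[1]^m\to[1]^k$ of $\Box_B$ is \emph{thin} if $\phi\iota_m$ is marked.

\begin{definition}
An object of $\cSet_B^+$ is a presheaf on $\Box_B$ with a set of \emph{marked} cubes of positive dimension, containing every cube of the form $c\phi$ with $\phi$ thin. Morphisms preserve marked cubes.
\end{definition}

In $\Boxmin$, $\Box_0$, $\Box_1$, $\Box_{01}$ and $\Box_\delta$ the thin maps are the non-injective ones, so in the first four cases we recover the categories of \cite{DKM,Doh22}. In general $\cSet_B^+$ is locally presentable, being the category of models of a Horn theory. Colimits and monomorphisms are those of the underlying presheaves, a cube of a colimit being marked when it is the image of a marked cube. We write $\Box_B^k$ for the representable presheaf with exactly the thin maps marked. The \emph{marker} $\Box_B^k\to\wBox_B^k$, for $k\geq1$, additionally marks the identity.

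For a presheaf $X$ on $\Box_B$, the simplices of its triangulation $T_BX$ are classes $[c,x]$, with $c$ a $k$-cube of $X$ and $x$ a simplex of $(\Delta^1)^k$, subject to $[c\phi,x]=[c,\phi x]$ for $\phi$ in $\Box_B$. If $X\in\cSet^+_B$, we mark $[c,x]$ when $x$ is marked in $T\Box^k$, and we mark $[c,\iota_k]$ when $c$ is marked. The functor $T_B\colon\cSet_B^+\to\sSet^+$ has a right adjoint $U_B$. The $k$-cubes of $U_BY$ are the maps $T\Box^k\to Y$, marked when the image of $\iota_k$ is. We omit the subscripts when they are clear.

We will use the following results.

\begin{theorem}[{\cite{DKM}, \cite[Thm.~2.1 and \S2.3]{Doh22}}]\label{known}
For each ($n$-trivial, saturated) complicial model structure, the corresponding comical model structure on $\cmin^+$ is combinatorial, has the monomorphisms as cofibrations, and is monoidal for the lax Gray tensor product $\otimes$. The functor $T_\varnothing$ is a left Quillen equivalence, and hence preserves and reflects weak equivalences. Over $\Box_0$, $\Box_1$ and $\Box_{01}$, the cofibrations of the comical model structure are the monomorphisms, they are generated by boundary inclusions and markers, and the weak equivalences are created by restriction to $\cmin^+$.
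\end{theorem}

\subsection{Adjunctions induced by inclusions}

An inclusion $i\colon\Box_A\to\Box_B$ of ordered cube categories induces a restriction functor $i^*\colon\cSet_B^+\to\cSet_A^+$, which preserves colimits and monomorphisms. Its left adjoint $i_!$ takes the left Kan extension, with the least marking containing the images of the marked cubes. Since $i^*U_B=U_A$, we have $T_Bi_!\cong T_A$.

Suppose now that $\Box_A$ is $\Boxmin$ or $\Box_\delta$. Each of its maps is uniquely a composite of degeneracies followed by an injection of $\Box_A$. The degeneracies are the same in both cases, so the Eilenberg--Zilber lemma for minimal cubical sets shows that $\Box_A$ is an elegant Reedy category. Call the images of its injections \emph{subcubes}, and let $\bd\Box_A^k\subset\Box^k_A$ be the union of the proper subcubes. By the skeletal filtration, the monomorphisms of $\cSet_A^+$ are generated by these boundary inclusions and the markers.

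\begin{lemma}\label{monos}
For $A\in\{\varnothing,\delta\}$, the functors $T_A$ and $i_!\colon\cSet^+_A\to\cSet_B^+$ preserve monomorphisms.
\end{lemma}

\begin{proof}
Every non-empty set of vertices of $[1]^k$ lies in a least subcube. To obtain it, fix the coordinates which are constant on the set; if $A=\delta$, also identify any two consecutive remaining coordinates which agree on the set. Subcube inclusions have retractions in $\Boxmin$, so a map of $\Box_A$ or $\Box_B$ factors through a subcube as soon as its image lies there.

It follows that $\bd\Box_A^k$ is the colimit of the proper subcubes. For the same reason, the corresponding colimits of nerves and of representables on $\Box_B$ inject into $(\Delta^1)^k$ and $\Box_B^k$ respectively. Markers are sent to entire maps.
\end{proof}

The following standard induction is as in \cite[\S1.1]{Doh22}.

\begin{lemma}\label{induction}
Let $A\in\{\varnothing,\delta\}$, and let $F,G$ be functors from $\cSet_A^+$ to a model category which preserve colimits and send monomorphisms to cofibrations. A natural transformation $F\Rightarrow G$ which is a weak equivalence at all $\Box^k_A$ and $\wBox_A^k$ is a weak equivalence at every object.
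\end{lemma}

\begin{proof}
For finite-dimensional objects with only degenerate cubes marked, use the gluing lemma and induction on dimension, noting that $\bd\Box_A^k$ has dimension less than $k$. Pass to the colimit of skeleta. Any object is a pushout of one of these along a coproduct of markers, so the gluing lemma finishes the proof.
\end{proof}

\section{Equivalence with the complicial model structures}\label{sec:equivalence}

The aim of this section is the following result, in which $i$ denotes the inclusion $\Boxmin\to\Box_B$.

\begin{theorem}\label{main}
Let $\Box_B$ be an ordered cube category. Fix an ($n$-trivial, saturated) complicial model structure on $\sSet^+$, and the corresponding comical model structure on $\cmin^+$. Then $\cSet_B^+$ has a combinatorial model structure described as follows.
\begin{enumerate}
\item If $\Box_B$ contains a connection, weak equivalences and fibrations are created by $i^*$, and $i^*$ is also a left Quillen equivalence.
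\item Otherwise, cofibrations are the monomorphisms and weak equivalences are created by $T_B$.
\end{enumerate}
In both cases $i_!\dashv i^*$ and $T_B\dashv U_B$ are Quillen equivalences, and $U_B$ preserves and reflects all weak equivalences.
\end{theorem}

\subsection{Restrictions of representables}

Throughout this subsection $A\in\{\varnothing,\delta\}$, and $i\colon\Box_A\to\Box_B$ is an inclusion into an ordered cube category containing a connection. Put
\[ Z^k=T_Ai^*\Box_B^k. \]
Its simplices are classes $[\psi,x]$ with $\psi\colon[1]^m\to[1]^k$ in $\Box_B$, where only maps of $\Box_A$ may be moved from one entry to the other. There are maps
\[ s\colon T\Box^k\to Z^k,\quad x\mapsto[\id,x],\qquad\qquad\pi\colon Z^k\to T\Box^k,\quad[\psi,x]\mapsto\psi x, \]
with $\pi s=\id$. The combinatorial part of the proof is the following statement.

\begin{proposition}\label{key}
The maps $s$ and $\pi$ are weak equivalences.
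\end{proposition}

We first show that $Z^k$ may be given the marking pulled back along $\pi$.

\begin{lemma}\label{pullback-marking}
If $\psi x$ is marked, then $[\psi,x]$ is weakly marked in $Z^k$.
\end{lemma}

\begin{proof}
Fix $\psi$, and let $S_1,\dots,S_r$ be the blocks of $x$. Given a partition $S_p=S'\sqcup S''$ with $S'>S''$, let $x^+$ be the $(r+1)$-simplex with $d_px^+=x$ whose blocks in positions $p$ and $p+1$ are $S'$ and $S''$. Since $\psi$ is ordered, Lemma \ref{splitting} applies both to $x^+$ and to $\psi x^+$. Thus $[\psi,x^+]$ is $p$-complicial, and $\psi d_{p-1}x^+$ and $\psi d_{p+1}x^+$ are marked. So the claim for $x$ follows from the claims for $d_{p-1}x^+$ and $d_{p+1}x^+$.

We induct on the number of transversals of $x$. If there are none, $[\psi,x]$ is marked. If there are at least two, choose a position $p$ at which two of them differ, and a partition separating their $p$-th entries. By Lemma \ref{splitting}, both faces have fewer transversals.

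If $x$ has exactly one transversal $(j_1,\dots,j_r)$, we use a second induction, on
\[ w(x)=\sum_{p=1}^r\Bigl(p\cdot\#\{j\in S_p:j>j_p\}+(r+1-p)\cdot\#\{j\in S_p:j<j_p\}\Bigr). \]
If $w(x)=0$, then $x=\bd\iota_r$ for a composite of faces $\bd$. The map $\psi\bd$ is then thin, so $[\psi,x]=[\psi\bd,\iota_r]$ is marked. If some $S_p$ has elements above $j_p$, let these form $S'$. Then $d_{p+1}x^+$ has no transversal. The face $d_{p-1}x^+$ has the same unique transversal as $x$, and $S'$ has moved to block $p-1$ or been discarded, so $w$ has decreased. If some $S_p$ has elements below $j_p$, let these form $S''$ and argue symmetrically.
\end{proof}

For $v\in[1]^k$ with $k\geq1$, let $v'$ be obtained by setting the last coordinate of $v$ to $1$.

\begin{lemma}\label{prism}
Let $v_0\leq\dots\leq v_r$ be a chain in $[1]^k$ with $v_r=v_r'$. Give $\Delta^r\times\Delta^1$ and its subcomplexes the marking pulled back from $T\Box^k$ along $(p,0)\mapsto v_p$, $(p,1)\mapsto v_p'$. Then
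\[ (\bd\Delta^r\times\Delta^1)\cup(\Delta^r\times\{1\})\to\Delta^r\times\Delta^1 \]
is a trivial cofibration.
\end{lemma}

\begin{proof}
We attach the simplices
\[ h_p=\bigl((0,0),\dots,(p,0),(p,1),\dots,(r,1)\bigr) \]
in the order $p=0,\dots,r$. At stage $p$, the part of $h_p$ already present is its $(p+1)$-horn. It suffices to show that $h_p$ is $(p+1)$-complicial, and that if $d_{p+1}h_p$ is marked then so are its neighbouring faces. For then each stage is a pushout of a complicial horn inclusion, possibly followed by a pushout of a marking extension.

For $p<r$, block $p+1$ of the image of $h_p$ is contained in $\{k\}$, while block $p+2$ does not contain $k$. Both claims follow from Lemma \ref{splitting}. For $p=r$, the last two vertices of $h_r$ have the same image. So every face containing both is marked, and $d_rh_r$ and $d_{r+1}h_r$ have the same image.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
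The involution $(a_1,\dots,a_k)\mapsto(1-a_k,\dots,1-a_1)$ identifies $T\Box^k$ with its opposite and preserves $\iota_k$. Conjugation by it preserves $\Box_A$ and $\Box_\ord$, exchanges the two connections, and replaces $Z^k$ by its opposite. So we may assume that $\Box_B$ contains $\max$.

Let $\overline Z^k$ be $Z^k$ with the marking pulled back along $\pi$. By Lemmas \ref{weakly-marked} and \ref{pullback-marking}, it suffices to prove that $s\colon T\Box^k\to\overline Z^k$ is a weak equivalence. For $k=0$ it is an isomorphism, and we proceed by induction.

Let $\gamma\colon[1]^{k+1}\to[1]^k$ take the maximum of the last two coordinates. Define maps of simplicial sets
\begin{align*}
\mu&\colon Z^{k-1}\times\Delta^1\to Z^k,&([\psi,x],t)&\mapsto[\psi\times\id,(x,t)],\\
H&\colon Z^{k}\times\Delta^1\to Z^k,&([\psi,x],t)&\mapsto[\gamma(\psi\times\id),(x,t)].
\end{align*}
They are well defined because $\Box_A$ is closed under products. Give each domain the marking pulled back from $\overline Z^k$. Since $\pi\mu=\pi\times\id$, the first becomes $\overline Z^{k-1}\otimes\Delta^1$. Call the second $C$. The restriction of $H$ to $Z^k\times\{0\}$ is the identity of $\overline Z^k$.

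Let $Z_0\subset Z^k$ consist of the simplices on whose image under $\pi$ the last coordinate is $0$, and let
\[ K=(Z_0\times\Delta^1)\cup(Z^k\times\{1\})\subset C, \]
with the induced marking. We obtain $C$ from $K$ by attaching a prism for each non-degenerate simplex of $Z^k$ outside $Z_0$, in order of dimension. By Lemma \ref{prism}, $K\to C$ is a trivial cofibration.

On $K$ we have $H([\psi,x],t)=\mu([\sigma_k\psi,x],t)$. For $t=1$, both sides equal $[\bd_{k,1}\sigma_k\psi,x]$. If instead $[\psi,x]$ lies in $Z_0$, restrict $\psi$ to the face of its domain consisting of the vertices below the last vertex of $x$. This gives a representative with $\psi_k=0$ identically, for which $\gamma(\psi\times\id)=\sigma_k\psi\times\id$. Thus $H|_K$ factors through $\mu$. The factorization preserves markings, since all markings are pulled back from $\overline Z^k$.

In the homotopy category, therefore, $H$ factors through $\mu$, and so does the identity of $\overline Z^k$. By induction, $s\otimes\Delta^1\colon T\Box^k\to\overline Z^{k-1}\otimes\Delta^1$ is a trivial cofibration, and its composite with $\mu$ is $s$. Hence $s$ is a split epimorphism in the homotopy category. As $\pi s=\id$, it is an isomorphism there.
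\end{proof}

\subsection{The counit}

We now apply Proposition \ref{key} with $\Box_B=\Box_\ord$.

\begin{theorem}\label{counit}
For $A\in\{\varnothing,\delta\}$ and every $Y\in\sSet^+$, the counit $T_AU_AY\to Y$ is a weak equivalence.
\end{theorem}

\begin{proof}
For a simplicial set $W$ over $Y$, write $W^\natural$ for $W$ with the marking pulled back from $Y$. We argue in three steps.

\emph{Step 1: the entire map $T_AU_AY\to(T_AU_AY)^\natural$ is a weak equivalence.} Let $y\colon T\Box^k\to Y$ be a cube and $x$ an $r$-simplex with $yx$ marked. Let $V$ be obtained from $Z^k$ by marking $[x\rho_r,\iota_r]$, with $\rho_r$ as in Examples \ref{examples}. By Proposition \ref{key} and left properness, $\pi$ induces a weak equivalence from $V$ to $T\Box^k$ with $x$ marked. So $[\id,x]$ is weakly marked in $V$, by Lemma \ref{weakly-marked}(2). The map $Z^k\to T_AU_AY$ induced by $y$ extends to $V$, because $yx\rho_r$ is a marked cube. Hence $[y,x]$ is weakly marked, and Lemma \ref{weakly-marked}(1) applies.

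\emph{Step 2: for each $y\colon T\Box^k\to Y$, the map $\pi\colon(Z^k)^\natural\to(T\Box^k)^\natural$ is a weak equivalence.} Push out the trivial cofibration $s$ along $T\Box^k\to(T\Box^k)^\natural$. We obtain a trivial cofibration $(T\Box^k)^\natural\to Z'$, whose retraction $\pi$ is a weak equivalence. This retraction factors through the entire map $Z'\to(Z^k)^\natural$, so Lemma \ref{weakly-marked}(3) applies.

\emph{Step 3: the map $(T_AU_AY)^\natural\to Y$ is a weak equivalence.} Let $S$ be the underlying presheaf of $U_\ord Y$, so that $i^*S$ underlies $U_AY$. Let $X_\bullet\to S$ be the bar resolution associated with the forgetful functor from presheaves on $\Box_\ord$ to graded sets. It is a resolution by coproducts of representables, and $i^*X_\bullet\to i^*S$ is a resolution too.

The functor on $\Box_\ord$ sending $[1]^k$ to its set of $r$-simplices is a retract of $\Box_\ord([1]^r,-)$, by means of $x\mapsto x\rho_r$ and $\phi\mapsto\phi\iota_r$. Hence $(T_\ord X)_r$ is a retract of $X([1]^r)$, naturally in the presheaf $X$. It follows that $T_\ord X_\bullet\to T_\ord S$ is a resolution. Moreover, the counit identifies $T_\ord S$ with the underlying simplicial set of $Y$; its inverse sends an $r$-simplex $z$ to $[z\rho_r,\iota_r]$. We obtain a commuting square
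\[
\begin{CD}
\|(T_Ai^*X_\bullet)^\natural\| @>>> \|(T_\ord X_\bullet)^\natural\|\\
@VVV @VVV\\
(T_Ai^*S)^\natural @>>> Y.
\end{CD}
\]
The functor $(-)^\natural$ preserves colimits and monomorphisms. So the vertical maps are weak equivalences by Lemmas \ref{monos} and \ref{resolution}, the latter applied to $\Box_A$ and to $\Delta$. The top map realizes a levelwise coproduct of maps from Step 2, so it is a weak equivalence. Therefore the bottom map is one as well.
\end{proof}

\subsection{Quillen equivalences}\label{sec:QE}

Fix model structures on $\sSet^+$ and $\cmin^+$ as in Theorem \ref{main}. From now on, $i$ is the inclusion of $\Boxmin$.

\begin{proposition}\label{unit}
If $\Box_B$ is ordered and contains a connection, then the unit $X\to i^*i_!X$ is a weak equivalence for every $X\in\cmin^+$.
\end{proposition}

\begin{proof}
By Lemmas \ref{monos} and \ref{induction}, it suffices to treat $\Boxmin^k$ and $\wBox_\varnothing^k$. The first component is a monomorphism whose triangulation is $s$, so it is a trivial cofibration by Proposition \ref{key} and Theorem \ref{known}. The second is its pushout along the marker.
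\end{proof}

Over $\Box_\delta$ we construct the model structure directly.

\begin{proposition}\label{delta}
The category $\cSet_\delta^+$ has a combinatorial model structure whose cofibrations are the monomorphisms and whose weak equivalences are created by $T_\delta$.
\end{proposition}

\begin{proof}
The monomorphisms are generated by a set. The class of maps sent by $T_\delta$ to weak equivalences is accessible and accessibly embedded, is closed under retracts, and satisfies two-out-of-three. By Lemma \ref{monos}, the monomorphisms in this class are closed under pushout and transfinite composition. By Smith's theorem (\cite[Thm.~1.7]{Beke}, \cite[\S A.2.6]{Lur}), it remains to show that the class contains each $f\colon X\to X'$ with the right lifting property against monomorphisms.

Let $CX$ be the Day convolution of the underlying presheaf of $X$ with $\Box_\delta^1$. Give it the least marking containing $c\otimes\id_{[1]}$ for every cube $c$, and $c\otimes0$ and $c\otimes1$ for every marked $c$. There are natural maps $X\sqcup X\to CX\to X$. The first is a monomorphism, as one sees by projecting to the underlying presheaves of $X$ and $\Box^1_\delta$.

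We claim that $T_\delta CX\to T_\delta X$ is a weak equivalence. The functor $T_\delta C$ preserves colimits. It preserves monomorphisms since the underlying simplicial set of $T_\delta CX$ is $T_\delta X\times\Delta^1$. By Lemma \ref{induction}, we may thus take $X=i_!E$, with $E$ either $\Boxmin^k$ or $\wBox_\varnothing^k$. In the composite
\[ T_\varnothing(E\otimes\wBox^1_\varnothing)\to T_\delta CX\to T_\delta X=T_\varnothing E \]
the first map is entire. The composite is a weak equivalence by Theorem \ref{known}, since the endpoint inclusions of $\wBox^1_\varnothing$ are trivial cofibrations. The claim follows from Lemma \ref{weakly-marked}(3).

Now $f$ has a section $g$, and lifting against $X\sqcup X\to CX$ gives a map $CX\to X$ restricting to $gf$ and $\id$. By the claim, $T_\delta g$ is inverse to $T_\delta f$ in the homotopy category.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
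Suppose first that $\Box_B$ contains no connection. By Lemma \ref{no-connection} it is $\Boxmin$ or $\Box_\delta$, and the model structure exists by Theorem \ref{known} or Proposition \ref{delta}. The functor $T_B$ is left Quillen and creates weak equivalences, and the counit is always a weak equivalence by Theorem \ref{counit}. Thus $T_B\dashv U_B$ is a Quillen equivalence, and $U_B$ preserves and reflects weak equivalences. Since $i_!$ preserves monomorphisms and $T_Bi_!\cong T_\varnothing$, it is left Quillen. It is a Quillen equivalence by two-out-of-three.

Now suppose that $\Box_B$ contains a connection. By Lemma \ref{monos} and Proposition \ref{unit}, $i^*i_!$ preserves trivial cofibrations. Let $J$ be a set of generating trivial cofibrations of $\cmin^+$. As $i^*$ preserves colimits, it sends relative $i_!J$-cell complexes to weak equivalences. By Kan's transfer theorem \cite[Thm.~11.3.2]{Hir}, there is therefore a cofibrantly generated model structure whose fibrations and weak equivalences are created by $i^*$.

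Proposition \ref{unit} shows that $i_!\dashv i^*$ is a Quillen equivalence. The functor $i^*$ preserves colimits, cofibrations and weak equivalences, so it is also left Quillen, with derived functor inverse to that of $i_!$. Finally, since $i^*U_B=U_\varnothing$, the functor $U_B$ is right Quillen and, by the first case, preserves and reflects all weak equivalences. It is a Quillen equivalence by two-out-of-three.
\end{proof}

\begin{corollary}\label{unit-counit}
Over $\Boxmin$, $\Box_0$, $\Box_1$ and $\Box_{01}$, the model structure of Theorem \ref{main} is the comical model structure. Over these categories and $\Box_\delta$, the unit $X\to UTX$ and the counit $TUY\to Y$ are weak equivalences for all $X$ and $Y$.
\end{corollary}

\begin{proof}
By Theorem \ref{known}, the two model structures have the same generating cofibrations and the same weak equivalences. Since $U$ preserves all weak equivalences, the unit is a weak equivalence at each cofibrant object, and in these five cases every object is cofibrant. The triangle identity then shows that $U$ sends the counit to a weak equivalence, and $U$ reflects weak equivalences.
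\end{proof}

\section{Cube categories which are not ordered}\label{sec:other}

Throughout this section we fix a comical model structure on $\cmin^+$, saturated or not, with $2\leq n\leq\infty$. So as not to depend on a particular notion of marking, we say that a cube category $\Box_B$ \emph{carries a model} if there is a left Quillen equivalence $F$ from $\cmin^+$ to some model category such that the functor $[1]^k\mapsto F\Boxmin^k$ extends to $\Box_B$. The \emph{mirror} of $\Box_B$ is its conjugate under exchanging $0$ and $1$ in every coordinate.

\begin{theorem}\label{converse}
If $\Box_B$ or its mirror is ordered, then $\Box_B$ carries a model. Conversely, suppose that $\Box_B$ carries a model. Then its maps are monotone and do not include the transposition of $[1]^2$. If they include $\delta$, then $\Box_B$ or its mirror is ordered.
\end{theorem}

In particular, of the cube categories generated by some of $\max$, $\min$, $\delta$, the transposition and the reversal of $[1]$, exactly the eight generated by subsets of $\{\max,\min,\delta\}$ carry a model.

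\subsection{A two-dimensional obstruction}

We recall the trivial cofibrations which detect fibrant objects \cite[\S1.3]{Doh22}. A face of $[1]^m$ is \emph{critical} for $(l,\varepsilon)$ if coordinate $l$ is free on it and, reading outwards from $l$ in either direction, one does not meet the value $\varepsilon$ before meeting a free coordinate. The \emph{comical open box inclusion} adds the interior and the facet $\bd_{l,\varepsilon}$ to the rest of a cube whose critical faces are marked. The other maps are entire:
\begin{itemize}
\item For $m\geq2$, the \emph{comical marking extension} marks the facet $\bd_{l,\varepsilon}$ of such a cube when all other facets are marked.
\item If $n<\infty$, we include the markers of dimension above $n$.
\item In the saturated case, we include the \emph{Rezk maps}. Let $L$ consist of two marked squares sharing an edge $g$, which relate paths $gf$ and $hg$ to paths of marked edges. The elementary Rezk map marks $f,g,h$. The others are its pushout products with boundary inclusions on either side.
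\end{itemize}

Call a poset-enriched category \emph{gaunt} if its only isomorphisms are identities. Let $P^k$ be the free category on the edges of $[1]^k$, with the order generated by declaring the descending path of each square to be below the other one. It is gaunt. Among the maximal paths, the descending one is least and the \emph{ascending} one, which changes coordinates in increasing order, is greatest.

For gaunt $\mathcal C$, let $N\mathcal C\in\cmin^+$ have as $k$-cubes the enriched functors $P^k\to\mathcal C$. We mark identity edges, commuting squares, and all cubes of higher dimension.

\begin{lemma}\label{paths}
Label the edges of $[1]^m$ by morphisms of a category, so that the critical edge for $(l,\varepsilon)$ is an identity and the critical squares commute. Then the ascending paths of the cube and of its facet $\bd_{l,\varepsilon}$ have the same composite, and so do the descending paths.
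\end{lemma}

\begin{proof}
Take $\varepsilon=0$; the other case is dual. Follow the ascending path of the facet by the critical edge. Move this last step past the steps $j=m,m-1,\dots,l+1$ in turn. The square crossed has $l$ and $j$ free and all other coordinates below $j$ equal to $1$, so it is critical. We arrive at the ascending path of the cube. For descending paths, use $j=1,\dots,l-1$.
\end{proof}

\begin{lemma}\label{nerve}
The object $N\mathcal C$ is fibrant, and homotopic maps into it are equal.
\end{lemma}

\begin{proof}
Consider comical open boxes and marking extensions of dimension $m$. For $m=1$ we fill with an identity, and for $m\geq4$ there is nothing to check. For $m=2$, the critical edge is an identity, so there is a unique label on the remaining edge making the square commute. It is an identity if the other edges are.

For $m=3$, the maximal paths form a hexagon, with two routes from the descending path to the ascending one. One route avoids the facet $\bd_{l,\varepsilon}$. By Lemma \ref{paths}, it gives the inequality required of that facet, and gives equality if the other facets commute.

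For the elementary Rezk map, $gf$ and $hg$ are identities, so $f,g,h$ are identities by gauntness. For its pushout product with $\bd\Boxmin^1\to\Boxmin^1$, all edges in the direction of $L$ are identities. The transverse edges then give a monotone or antitone map from the vertices of $L$ to a hom-poset, constant along marked edges. By antisymmetry it is constant, as required. The remaining Rezk maps and markers only mark cubes of dimension at least $3$.

Finally, a homotopy $X\otimes\wBox^1_\varnothing\to N\mathcal C$ has identities as its transverse edges, and its transverse squares commute. So its two ends agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Ordered cube categories carry a model by Theorem \ref{main}. Exchanging $0$ and $1$ induces an involution of $\cmin^+$ which permutes the maps listed above, up to isomorphism. It therefore preserves the model structure, and so mirrors of ordered cube categories carry a model too.

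Conversely, if $\Box_B$ carries a model, then $[1]^k\mapsto\Boxmin^k$ extends to a functor from $\Box_B$ to the homotopy category. By Lemma \ref{nerve}, the maps $\Boxmin^k\to N\mathcal C$ in that category are the enriched functors $P^k\to\mathcal C$, naturally in $\mathcal C$. By the Yoneda lemma, $[1]^k\mapsto P^k$ extends to a functor $P$ on $\Box_B$. Composing with vertex inclusions shows that $P\phi$ acts as $\phi$ on objects. Hence $\phi$ is monotone. It is not the transposition, which would reverse the strict inequality in $P^2$.

Suppose that $\delta$ lies in $\Box_B$, and that $P\delta$ selects the descending path. For $u\leq w$ in $[1]^k$, the map $e_{u,w}\colon[1]\to[1]^k$ with these endpoints lies in $\Box_B$. The path $Pe_{u,w}$ projects to the descending path in every pair of coordinates which it changes, so it is the descending path. Since $\phi e_{u,w}=e_{\phi u,\phi w}$, each $P\phi$ preserves descending paths, and so $\phi$ is ordered. If $P\delta$ selects the ascending path, the same argument shows that the mirror is ordered.
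\end{proof}

\subsection{Failure of the comparison}

One might expect Proposition \ref{unit} to hold for every cube category with connections which acts on the strict Gray cubes. We show that it does not.

Let $\theta_a\colon[1]^{10}\to[1]$ take the value $1$ when at least $a$ coordinates are $1$. Let $\Box_\xi$ be the cube category generated by
\[ \xi=(\theta_4,\theta_1,\theta_{10},\theta_7)\colon[1]^{10}\to[1]^4. \]
The image of $\xi$ is the path $\lambda=(0000,0100,1100,1101,1111)$.

\begin{proposition}\label{example}
The category $\Box_\xi$ contains both connections and acts on the strict Gray cubes. However, there is no marking of the minimal cubical set $i^*\Box_\xi^4$ for which $\Boxmin^4\to i^*\Box^4_\xi$ is a weak equivalence.
\end{proposition}

We first describe the maps of $\Box_\xi$. A \emph{gate} is a map obtained by restricting $\xi$ to a face and retaining a non-empty set of the non-constant coordinates. A \emph{circuit} is a composite of maps $\id\times g\times\id$ with $g$ a gate. By propagating constants forwards and deleting unused coordinates backwards, every map of $\Box_\xi$ can be written as degeneracies, followed by a circuit, followed by faces. Circuits preserve the least and greatest vertices, and changing one input changes at most one output.

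The \emph{loss} of a map $[1]^m\to[1]^k$ is $m-k$. A gate with $r$ outputs has loss at least $2(r-1)$, because its thresholds are at least $3$ apart. The only gate with four outputs is $\xi$. A map without constant coordinates is therefore an identity if it has loss $0$, and a degeneracy or a connection in two adjacent coordinates if it has loss $1$.

\begin{lemma}\label{circuits}
A circuit $\chi\colon[1]^m\to[1]^4$ with image $\lambda$ and $m\leq11$ is either $\xi$, or $\xi$ preceded by a connection in two adjacent coordinates.
\end{lemma}

\begin{proof}
Insert identity gates so that each input passes through a gate. Form the graph whose vertices are the gates and whose edges are the wires between them. The four outputs of $\chi$ are pairwise comparable functions. Outputs in different components would be non-constant functions of disjoint sets of variables, hence incomparable, so the graph is connected.

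Suppose that there are $G$ gates, with $r_1,\dots,r_G$ outputs. The total loss is at most $7$, so $\sum(r_a-1)\leq3$, and the number of edges is $\sum r_a-4\leq G-1$. Thus the graph is a tree and $\sum(r_a-1)=3$.

Suppose that two gates have more than one output. Cut a wire $w$ on the path between them. This leaves an upstream tree with $w$ as an output and a downstream tree with $w$ as an input, each having at least two outputs. Let $o\neq w$ be an upstream output. If a downstream output $o'$ satisfies $o'\geq o$, then setting the other downstream inputs to $0$ makes $o'$ equal to $w$. Hence $w\geq o$, and at most one downstream output is of this kind. Dually, at most one satisfies $o'\leq o$, and if one does then $w\leq o$. Both kinds must occur, so $w=o$ as functions. This is impossible, since changing one input never changes two outputs.

So one gate is $\xi$, and the others are identities with at most one exception, a connection. If this follows $\xi$, it combines the first or last output of $\xi$ with a new input. The image then contains one of $1000$, $0111$, $0001$, $1110$, none of which lies on $\lambda$.
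\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
The functions $\theta_1$ and $\theta_{10}$ restrict to the two connections. For $\phi$ in $\Box_\xi$, define a map of cellular chain complexes by sending a face $F$ to $\phi(F)$ if $\phi$ restricts to a composite of face maps on $F$, and to $0$ otherwise. In the latter case $\phi(F)$ lies in a face of smaller dimension, so this is functorial. To see that it commutes with the differential, we may assume that $F$ is the whole cube and that $\phi$ has no constant coordinates. For identities, degeneracies and connections the check is immediate, and for loss at least $2$ both $F$ and its facets are sent to $0$. These chain maps preserve augmentations and positive chains, so they define functors between the strict Gray cubes \cite{Ste}.

For the second claim we use a homological invariant. Given a map $X\to NP^4$, let $X'$ be the subcomplex of cubes all of whose paths are sent to subpaths of $\lambda$. Call a cube \emph{special} if all of its maximal paths are sent to $\lambda$; it is enough that the ascending and descending ones are. The non-special cubes of $X'$ are those missing an endpoint of $\lambda$, and they form a subcomplex $X''$. Put
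\[ h_*(X)=H_*(X',X'';\mathbb Z/2). \]
This is computed by a complex whose basis is the set of non-degenerate special cubes.

Filling a comical open box over $NP^4$ adds a cube and one of its facets. By Lemma \ref{paths}, both or neither are special, so $h_*$ is unchanged. Entire maps do not change it either. A homotopy is constant over $NP^4$, so it restricts to a homotopy of pairs, and homotopic maps agree on $h_*$.

Now let $X$ be $i^*\Box_\xi^4$ with any marking, and suppose that $\Boxmin^4\to X$ is a weak equivalence, hence a trivial cofibration. Construct fibrant replacements $g\colon X\to\widehat X$ and $\Boxmin^4\to Q$ by the small object argument on the maps recalled above. Extend the tautological map $\Boxmin^4\to NP^4$ to $\widehat X$, and choose maps $X\to Q\to\widehat X$ under $\Boxmin^4$. Their composite is homotopic to $g$, so by Lemma \ref{nerve} they may be regarded as maps over $NP^4$. Now $h_*(g)$ is an isomorphism, while $h_*(Q)=h_*(\Boxmin^4)=0$. Hence $h_*(X)=0$.

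On the other hand, $X$ has the same edges as $\Boxmin^4$, so its special cubes are the maps of $\Box_\xi$ with image $\lambda$. By Lemma \ref{circuits}, the only non-degenerate one of dimension at most $10$ is $\xi$. Each non-degenerate one of dimension $11$ has two facets equal to $\xi$, and its other facets factor through proper faces of $\xi$, so they are not special. Thus $h_{10}(X)=\mathbb Z/2$, a contradiction.
\end{proof}

This example rules out the analogue of Theorem \ref{main}(1) for $\Box_\xi$. It does not rule out a model whose weak equivalences are not preserved by $i^*$, and we do not know whether $\Box_\xi$ carries one.

\end{document}
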